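\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hb}{\mathrm{hb}}

\begin{document}
\begin{frontmatter}
\title{Multiplicative noise cannot change the dynamical critical exponent of model A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether multiplicative noise can change the critical dynamics of a nonconserved scalar order parameter. For lattice Ginzburg--Landau models obeying the Einstein relation, we answer without perturbation theory, in every dimension and for every stochastic prescription. An explicit number $B_G$, built from the diffusion function $G(\phi)$, separates two cases. If $B_G$ is finite, the relaxation time, the slow spectrum and the time-integrated autocorrelations agree with those of the additive dynamics with the same equilibrium state, up to factors that depend neither on the volume nor on the distance to the critical point. The exponent $z$ is then exactly the additive one, however fast $G$ grows. If $B_G$ is infinite, there is no spectral gap even in finite volume. For a quartic potential and $G^2\sim(1+|\phi|)^{\gamma}$, the first case is precisely $\gamma\ge-6$. For the $\phi^4$ model with $G^2=e^{g\phi^2}$, we prove that all $g\ge0$ and all prescriptions share the same static and dynamical exponents. We also prove that heat-bath and Langevin dynamics have the same $z$.
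\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

In many stochastic systems the strength of the noise depends on the state. The Langevin equation is then multiplicative, and it must be supplemented by a prescription, such as that of It\^o or Stratonovich, which affects both the evolution and the stationary distribution~\cite{vanKampen,ArenasBarci}.

In this paper we determine whether such noise can alter critical slowing down. Near a continuous transition the relaxation time grows as $\tau\sim\xi^z$. For a nonconserved order parameter, $z$ is normally computed from an additive Langevin equation, model A of Hohenberg and Halperin~\cite{HH}. Its $\epsilon$-expansion is known to five loops~\cite{Adzhemyan}. Model A has also been treated with truncated functional renormalization group equations~\cite{CanetChate}, including a field-dependent dissipation rate~\cite{Batini}.

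Silvano and Barci~\cite{SB} pointed out that the renormalization group generates multiplicative couplings even when the bare noise is additive. Working to order $\epsilon^2$ in $d=4-\epsilon$, they obtained a fixed point with $G^2=1+g^*\phi^2$ and $g^*=\epsilon^2/18$. At that order their exponents do not depend on the prescription $\alpha$, and $g^*$ drops out of $z$. They expected the latter cancellation to fail at order $\epsilon^3$. They left open the effect of higher powers of $\phi$ in $G$, and the situation in low dimensions. In $d=2$, in particular, every coefficient of $G$ is marginal by power counting.

Rigorous work on critical dynamics mostly concerns one fixed dynamics at a time. Examples are the bound $z\ge2$ for the kinetic Ising model~\cite{Masaoka}, and the results for the lattice $\phi^4$ model above~\cite{BD} and below~\cite{GPPS} the critical temperature. Two reversible dynamics are usually compared through their Dirichlet forms~\cite{DSC}. That argument settles our question at once if $G$ is bounded above and away from zero. It fails for $G^2=1+g\phi^2$, because the ratio of the two forms is then unbounded. For the same reason it does not transfer a gap from Langevin to heat-bath dynamics, and a uniform heat-bath gap throughout the high-temperature phase is stated in Ref.~\cite{GPPS} as an expectation. Transfers of this kind have been studied for sampling algorithms~\cite{ALZ,GDK,Transfer}. Our problem requires a two-sided comparison that is uniform in the volume, for a nonconvex potential with unbounded Hessian.

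We obtain it by comparing resolvents instead of generators. Let $-A_G$ generate the multiplicative dynamics, and let $-A_1$ generate the additive dynamics with the same equilibrium state. Our main result, Theorem~\ref{thm:main}, is the operator inequality
\begin{equation}
\frac1\kappa\,\frac{A_1}{1+A_1}\;\le\;\frac{A_G}{1+A_G}\;\le\;\kappa\,\frac{A_1}{1+A_1}\;,
\label{eq:intro}
\end{equation}
with $\kappa$ independent of the volume and uniform across the critical point. It holds if and only if $G$ satisfies an explicit one-dimensional condition. When the condition fails, the relaxation time is infinite even for a single site. Hence no choice of $G$ and $\alpha$ produces a finite exponent $z$ different from the additive one. This replaces the $O(\epsilon^2)$ statement of Ref.~\cite{SB} by an exact one, valid in particular in $d=2$ and $d=3$.

The paper is organized as follows. Section~\ref{sec:model} defines the lattice process and its equilibrium state. Section~\ref{sec:formalism} introduces the variational quantities that we compare. In Section~\ref{sec:comparison} we construct a coarse-graining transformation, prove the theorem and derive its consequences for scaling. Section~\ref{sec:discussion} discusses the scope of the results. Three lemmas are proved in the appendices.

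\section{Multiplicative stochastic processes on a lattice}
\label{sec:model}

\subsection{Langevin equation}

We use a lattice as the ultraviolet cut-off. Let $\Lambda$ be any finite set of sites, let $\phi\in\R^\Lambda$, and write $\partial_x=\partial/\partial\phi_x$. The Hamiltonian is
\begin{equation}
H(\phi)=\sum_x V_x(\phi_x)-\frac12\sum_{x,y}J_{xy}\phi_x\phi_y\;,
\end{equation}
where $J$ is symmetric and $J_{xx}=0$. The couplings may have any sign and range. External fields and boundary conditions are included in $V_x$. The dynamics is
\begin{equation}
\frac{d\phi_x}{dt}=-G^2(\phi_x)\,\partial_xH+G(\phi_x)\,\eta_x(t)\;,\qquad
\langle\eta_x(t)\eta_y(t')\rangle=2\delta_{xy}\delta(t-t')\;,
\label{eq:Langevin}
\end{equation}
read in the prescription $\alpha\in[0,1]$. The values $\alpha=0,\frac12,1$ give the It\^o, Stratonovich and thermal prescriptions. This is the lattice form of the equation in Ref.~\cite{SB}, in units $\beta=1$ and $\Gamma=2$. The factor $G^2$ in the drift is the Einstein relation.

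\subsection{Equilibrium properties}

Conversion to It\^o form adds the drift $\alpha(G^2)'$. The generator is therefore
\begin{equation}
\sum_x\left[G^2\partial_x^2+\left(\alpha(G^2)'-G^2\partial_xH\right)\partial_x\right]
=\sum_x e^{W}\partial_x\,G^2(\phi_x)\,e^{-W}\partial_x\;,
\end{equation}
where
\begin{equation}
W(\phi)=\sum_xU_x(\phi_x)-\frac12\sum_{x,y}J_{xy}\phi_x\phi_y\;,\qquad
U_x=V_x+(1-\alpha)\ln G^2\;.
\label{eq:W}
\end{equation}
As is known~\cite{ArenasBarci,SB}, the process is reversible with respect to $d\mu\propto e^{-W}d\phi$. The prescription enters only through $\mu$, so we may regard $\mu$ and $G$ as the independent data.

We assume throughout that $G:\R\to[0,\infty)$ is continuous and that each $U_x$ is smooth. We also assume that, for some $p>2$ and $K\ge1$,
\begin{equation}
\frac{|s|^{p-2}}{K}-K\le U_x''(s)\le K(1+|s|)^{p-2}\;,\qquad
|U_x'(0)|\le K\;,\qquad \sum_y|J_{xy}|\le K\;.
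\label{eq:hyp}
\end{equation}
For $\alpha=1$ we have $U_x=V_x$, so these hypotheses place no further restriction on $G$, which may even vanish. The letters $C$ and $c$ denote positive constants that depend only on $p$ and $K$.

\section{Variational formalism}
\label{sec:formalism}

We write $\E$ for the average in $\mu$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Let $\cB$ be the space of bounded, locally Lipschitz functions of $\phi$. The Dirichlet forms of Eq.~(\ref{eq:Langevin}) and of the heat-bath dynamics are
\begin{equation}
\cE_G(f)=\sum_x\E\left[G^2(\phi_x)(\partial_xf)^2\right]\;,\qquad
\cE_\hb(f)=\sum_x\E\,\Var(f\,|\,\phi_{\neq x})\;.
\end{equation}
In the heat-bath dynamics each site is resampled at unit rate from its conditional law. The subscript $1$ will stand for $G\equiv1$, that is, for additive noise with Hamiltonian $W$.

The form $\cE_G$, on the functions in $\cB$ of finite energy, is closable. Indeed, $G\partial_x$ is a weighted distributional derivative on the open set $G(\phi_x)>0$ and vanishes elsewhere. Let $A_G\ge0$ be the self-adjoint operator of the closed form, and define $A_\hb$ in the same way.

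If $G$ is smooth and positive and $\E\,G^2(\phi_x)<\infty$, a cut-off argument shows that compactly supported functions form a core. The solution of Eq.~(\ref{eq:Langevin}) then does not explode, and $-A_G$ is its generator. In all other cases we take $A_G$ as the definition of the dynamics. This amounts to reflection at infinity if infinity is reached.

For each dynamics, we define
\begin{equation}
Q(f)=\inf_{h\in\cB}\left\{\|f-h\|^2+\cE(h)\right\}=\Big(f,\frac{A}{1+A}f\Big)\;.
\label{eq:Q}
\end{equation}
The second equality holds because the minimizer for the closed form is $(1+A)^{-1}f$. For any two dynamics $a$ and $b$,
\begin{equation}
Q_a(h)\le\kappa\,\cE_b(h)\ \text{ for all }h\in\cB
\quad\Longrightarrow\quad Q_a\le(1+\kappa)\,Q_b\;.
\label{eq:reduction}
\end{equation}
To see this, note that $\sqrt{Q_a}$ is a seminorm bounded by $\|\cdot\|$. Thus $\sqrt{Q_a(f)}\le\|f-h\|+\sqrt{\kappa\cE_b(h)}$. The Cauchy--Schwarz inequality and minimization over $h$ give the claim.

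\subsection{Relaxation times and correlation functions}

Let $0=\lambda_0\le\lambda_1\le\dots$ be the min--max values of $A$. The spectral gap is $\lambda_1=\inf_f\cE(f)/\Var f$. We define the relaxation time as $\tau=1+1/\lambda_1$, where the added constant has no effect on critical exponents. For $f\in L^2(\mu)$, write $f_t=f(\phi(t))$ in the stationary process, and set
\begin{equation}
\cC_f(t)=\operatorname{Cov}(f_t,f_0)\;,\qquad
\hat\cC_f(\omega)=\int_0^\infty e^{-\omega t}\cC_f(t)\,dt\;,\qquad
M_f(t)=\left\langle(f_t-f_0)^2\right\rangle\;.
\end{equation}
The ratio $\hat\cC_f(0)/\cC_f(0)$ is the integrated autocorrelation time. The next lemma, proved in \ref{app:spectral}, shows that $Q$ controls all these quantities.

\begin{lemma}
\label{lem:spectral}
Suppose that $\kappa^{-1}Q_b\le Q_a\le\kappa Q_b$. Then each of the following quantities, computed in the dynamics $a$ and $b$, agrees within a factor $4\kappa$:
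\begin{enumerate}
\item[(i)] $1+1/\lambda_k$ for every $k\ge1$, and in particular $\tau$;
\item[(ii)] $M_f(t)$ for every $f$ and every $t\ge1$;
\item[(iii)] $\cC_f(0)+\hat\cC_f(\omega)$ for every $f$ and every $0\le\omega\le1$.
\end{enumerate}
\end{lemma}

\subsection{Real scalar field with $Z_2$ symmetry}

Our main example is the $\phi^4$ model on a $d$-dimensional torus of side $L$. It has $J_{xy}=1$ for nearest neighbours and
\begin{equation}
V_x(s)=\Big(d+\frac r2\Big)s^2+\frac{u}{4!}s^4\;,\qquad u>0\;.
\label{eq:phi4}
\end{equation}
Hypothesis~(\ref{eq:hyp}) holds with $p=4$ if $\alpha=1$. It holds for every $\alpha$ if $\ln G^2$ is smooth with bounded second derivative. This includes every strictly positive polynomial $G^2$, the functions $(1+s^2)^{\gamma/2}$ for all real $\gamma$, and $e^{gs^2}$. One constant $K$ serves for all $L$ and for all $r$ in a bounded interval, which may contain the critical point.

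\section{Nonperturbative comparison of the dynamics}
\label{sec:comparison}

\subsection{Coarse-graining transformation}

We replace each $\phi_x$ by a random integer $Y_x$ that records its approximate value. Conditioning on an auxiliary field to gain convexity is a known device~\cite{BB,ChenEldan}, and the operator $T$ below is a data-augmentation chain~\cite{LWK}. The particular feature here is the choice of $Y_x$. It makes the conditional measure convex while remaining insensitive to the size of a large field.

Take nodes $s_j$ with spacings $\Delta_j=s_{j+1}-s_j>0$. On $[s_j,s_{j+1}]$ put
\begin{equation}
\chi_j(s)=\cos\frac{\pi(s-s_j)}{2\Delta_j}\;,\qquad
\chi_{j+1}(s)=\sin\frac{\pi(s-s_j)}{2\Delta_j}\;,
\end{equation}
and let all other $\chi_i$ vanish. If there is a last node $s_N$, put $\chi_N=1$ to its right, and proceed likewise for a first node. Then $\sum_j\chi_j^2=1$, and each cell $I_j=\{\chi_j>0\}$ is an interval. The Fisher information of this partition is
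\begin{equation}
\cI(s)=4\sum_j\chi_j'(s)^2=
\begin{cases}\pi^2/\Delta_j^2\;,& s_j<s<s_{j+1}\;,\\ 0\;,&\text{beyond the extreme nodes}\;.\end{cases}
\label{eq:Fisher}
\end{equation}

Given $\phi$, draw the $Y_x$ independently, with $Y_x=j$ having probability $\chi_j^2(\phi_x)$. Define
\begin{equation}
F(Y)=\E[f\,|\,Y]\;,\qquad Tf=\E[F(Y)\,|\,\phi]\;,\qquad
D(f)=\E\,\Var(f\,|\,Y)=(f,(1-T)f)\;.
\end{equation}
The operator $T$ is self-adjoint and maps $\cB$ into itself.

\begin{lemma}
\label{lem:smooth}
If $G^2\cI\le\kappa$ almost everywhere, then $Q_G(f)\le\max(1,\kappa)\,D(f)$ for all $f\in\cB$.
\end{lemma}

\begin{proof}
Fix $\phi$ with no coordinate at a node, and let $\sigma_x=2\chi_{Y_x}'(\phi_x)/\chi_{Y_x}(\phi_x)$. Given $\phi$, the $\sigma_x$ are independent, with mean zero and variance $\cI(\phi_x)$. Differentiating the locally finite sum $Tf=\sum_{\mathbf j}F(\mathbf j)\prod_y\chi^2_{j_y}(\phi_y)$ gives $\partial_xTf=\E[F\sigma_x|\phi]$. This derivative vanishes when $\cI(\phi_x)=0$. Bessel's inequality, applied to the remaining $\sigma_x$, gives
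\begin{equation}
\sum_xG^2(\phi_x)(\partial_xTf)^2\le\kappa\,\Var(F\,|\,\phi)\;.
\end{equation}
Since $\E F^2=(f,Tf)$, averaging yields $\cE_G(Tf)\le\kappa(f,(T-T^2)f)$. Also $\|f-Tf\|^2=(f,(1-T)^2f)$. Take $h=Tf$ in Eq.~(\ref{eq:Q}) and use $(1-T)^2+T-T^2=1-T$.
\end{proof}

We need two sets of nodes. Fix $0<\delta\le\frac12$ with $\pi^2/(2\delta^2)\ge3K$. Fix an integer $N$ such that $R=N\delta$ satisfies $R^{p-2}\ge3K^2$. Both $\delta$ and $R$ depend only on $p$ and $K$. Let
\begin{equation}
\ell(s)=(1+|s|)^{1-p}\;,
\end{equation}
which is the scale on which $e^{-U_x}$ varies near $s$.
\begin{itemize}
\item The \emph{coarse} partition has nodes $s_j=j\delta$ for $|j|\le N$.
\item The \emph{fine} partition has nodes $s_0=0$, $s_{j+1}=s_j+\delta\ell(s_j)$ and $s_{-j}=-s_j$ for $j\ge0$. These nodes tend to $\pm\infty$.
\end{itemize}
We write $D_{\rm c}$ and $D_{\rm f}$ for the corresponding forms $D$.

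Given $Y$ and $\phi_{\ne x}$, the field $\phi_x$ has a density on $I_{Y_x}$ proportional to
\begin{equation}
e^{-\Psi(s)+b s}\;,\qquad \Psi=U_x-2\ln\chi_{Y_x}\;,\qquad b=\sum_yJ_{xy}\phi_y\;.
\label{eq:cond}
\end{equation}
The function $\Psi$ is $C^1$ and piecewise smooth. Between nodes, $U_x''\ge-K$ and $(-2\ln\chi_{Y_x})''\ge\pi^2/(2\delta^2)\ge3K$. For $|s|\ge R$ we have $U_x''\ge2K$. Thus $\Psi''\ge2K$ on the whole cell, for both partitions. The one-dimensional Brascamp--Lieb inequality~\cite{BL} states that such a density satisfies
\begin{equation}
\Var v\le\frac1{2K}\,\E\,v'^2\;.
\label{eq:BL}
\end{equation}
Thus conditioning on $Y$ produces a weakly coupled system, even when $\mu$ is critical. In \ref{app:tensor} we deduce the following.

\begin{lemma}
\label{lem:tensor}
For both partitions and all $f\in\cB$,
\begin{equation}
D(f)\le2\sum_x\E\,\Var(f\,|\,Y,\phi_{\ne x})\;.
\label{eq:tensor}
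\end{equation}
\end{lemma}

\subsection{The comparison theorem}

The diffusion function enters through two numbers,
\begin{equation}
m_G=\max_{|s|\le R}G^2(s)\;,\qquad
B_G=\sup_{s\in\R}\;\ell(s)\int_{s-\ell(s)}^{s+\ell(s)}\frac{dt}{G^2(t)}\;.
\label{eq:B}
\end{equation}
The first is always finite. The second is a local version of the constant in Muckenhoupt's criterion for weighted Hardy inequalities~\cite{Muckenhoupt}.

\begin{theorem}
\label{thm:main}
Assume (\ref{eq:hyp}). There is a constant $C$, depending only on $p$ and $K$, such that the following hold for every finite $\Lambda$ and every continuous $G\ge0$.
\begin{enumerate}
\item[(a)] $Q_G\le C(1+m_G)\,Q_1$.
\item[(b)] $C^{-1}Q_1\le Q_\hb\le C\,Q_1$.
\item[(c)] If $B_G<\infty$, then $Q_1\le C(1+B_G)\,Q_G$.
\item[(d)] If $B_G=\infty$, then $A_G$ has no spectral gap.
\end{enumerate}
\end{theorem}

In finite volume the additive dynamics has a positive gap, since $W$ is a bounded perturbation of a uniformly convex function. Inequality~(\ref{eq:intro}) is therefore equivalent to $B_G<\infty$. We prove the four parts in turn.

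\subsubsection{Large noise does not accelerate the relaxation}

Equations~(\ref{eq:BL}) and (\ref{eq:tensor}) give $D_{\rm c}\le\cE_1/K$. For the coarse partition, $\cI$ vanishes outside $[-R,R]$, so $G^2\cI\le\pi^2m_G/\delta^2$. Lemma~\ref{lem:smooth} then yields
\begin{equation}
Q_G(f)\le C(1+m_G)\,D_{\rm c}(f)\le C(1+m_G)\,\cE_1(f)\;.
\label{eq:upper}
\end{equation}
Part (a) follows from Eq.~(\ref{eq:reduction}). The values of $G$ at $|s|>R$ play no role.

\subsubsection{Heat-bath dynamics}

Additional conditioning lowers the mean conditional variance, so Lemma~\ref{lem:tensor} gives $D_{\rm c}\le2\cE_\hb$. The first inequality of Eq.~(\ref{eq:upper}), with $G\equiv1$, then gives $Q_1\le C\cE_\hb$. By Eq.~(\ref{eq:reduction}), $Q_1\le CQ_\hb$.

For the converse, let $\zeta$ be the even $C^1$ function with $\zeta(0)=0$ and
\begin{equation}
\zeta''=K+1\ \text{ on }(0,R)\;,\qquad \zeta''=-1\ \text{ on }(R,(K+2)R)\;,\qquad \zeta''=0\ \text{ beyond}\;.
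\end{equation}
It is constant at infinity, hence bounded, and $(U_x+\zeta)''\ge1$. Changing a potential by $\zeta$ multiplies the Poincar\'e constant by at most $e^{\sup\zeta-\inf\zeta}$~\cite{HS}. By the Brascamp--Lieb inequality, every density proportional to $e^{-U_x(s)+bs}$ therefore satisfies $\Var v\le C\,\E v'^2$, uniformly in $b$. Hence $\cE_\hb\le C\cE_1$ and $Q_\hb\le CQ_1$. This proves (b).

\subsubsection{Small noise does not slow the relaxation}

Assume $B_G<\infty$. The argument passes through the borderline diffusion function $G=\ell$, with the same measure $\mu$. \ref{app:weighted} proves that this function is no slower than additive noise.

\begin{lemma}
\label{lem:weighted}
$Q_1(f)\le C\,\cE_\ell(f)$ for all $f\in\cB$. Consequently $Q_1\le CQ_\ell$.
\end{lemma}

It remains to compare $G$ with $\ell$. A pointwise comparison is not available, since $G$ may have zeros.

Let $q$ be a log-concave probability density on a bounded interval $I$, and let $\Phi$ be its distribution function. On at least one side of any point $t$ we have $q\le q(t)$. Hence $\Phi(t)(1-\Phi(t))\le|I|\,q(t)$. The Cauchy--Schwarz inequality now gives
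\begin{align}
\Var_q v&=\iint_{s<s'}\big(v(s')-v(s)\big)^2q(s)q(s')\,ds\,ds'\nonumber\\
&\le\Big(\int_IG^{-2}\Big)\int_IG^2v'^2\,\Phi(1-\Phi)\;\le\;|I|\Big(\int_IG^{-2}\Big)\int_IG^2v'^2q\;.
\label{eq:1d}
\end{align}

Every cell $I_j$ of the fine partition lies in an interval $[s-\ell(s),s+\ell(s)]$ and has length at most $\ell(s)$. Indeed, since $\delta\le\frac12$, one may take $s=s_{j-1}$ for $j\ge1$, $s=0$ for $j=0$, and the mirror choice for $j\le-1$. Therefore $|I_j|\int_{I_j}G^{-2}\le B_G$. Applying Eq.~(\ref{eq:1d}) to the densities (\ref{eq:cond}) and using Lemma~\ref{lem:tensor}, we obtain
\begin{equation}
D_{\rm f}(f)\le2B_G\,\cE_G(f)\;.
\end{equation}

The fine partition also satisfies $\ell^2\cI\le\pi^2/\delta^2$, because $\ell$ decreases with $|s|$. Lemmas~\ref{lem:weighted} and \ref{lem:smooth} thus give, for $f\in\cB$,
\begin{equation}
Q_1(f)\le CQ_\ell(f)\le CD_{\rm f}(f)\le CB_G\,\cE_G(f)\;.
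\end{equation}
Part (c) follows from Eq.~(\ref{eq:reduction}).

\subsubsection{The gapless case}

In this paragraph constants may depend on the finite system. Fix a site $x$. The marginal density of $\phi_x$ is $\rho(s)\propto e^{-U_x(s)}Z(s)$, where $Z$ is the Laplace transform of $b=\sum_yJ_{xy}\phi_y$ in the system with $x$ removed.

The function $\ln Z$ is convex. It grows at most quadratically, because $sb\le(s^2+b^2)/2$ and $p>2$. Hence $|(\ln Z)'|\le C(1+|s|)$. Together with Eq.~(\ref{eq:hyp}), this gives $|(\ln\rho)'|\le C/\ell$. It follows that
\begin{equation}
C^{-1}\rho(s)\le\rho(t)\le C\rho(s)\qquad\text{for }|t-s|\le2\ell(s)\;.
\label{eq:flat}
\end{equation}

Fix $s$ and $\varepsilon>0$, and let $I=[s-\ell(s),s+\ell(s)]$ and $a_\varepsilon=\int_I(G^2+\varepsilon)^{-1}$. Let $v$ equal $0$ to the left of $I$ and $1$ to its right, with $v'=[a_\varepsilon(G^2+\varepsilon)]^{-1}$ on $I$. For $f=v(\phi_x)$, Eq.~(\ref{eq:flat}) gives $\cE_G(f)\le C\rho(s)/a_\varepsilon$.

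Let $P_-$ and $P_+$ be the probabilities of the two half-lines outside $I$. By Eq.~(\ref{eq:flat}), both are at least $c\rho(s)\ell(s)$, while $I$ has probability at most $C\rho(s)\ell(s)$. The three probabilities sum to one, so $\max(P_-,P_+)\ge c$. Hence $\Var f\ge P_-P_+\ge c\rho(s)\ell(s)$, and
\begin{equation}
\lambda_1\le\frac{C}{\ell(s)\,a_\varepsilon}\;.
\end{equation}
Letting $\varepsilon\to0$ and optimizing over $s$ gives $\lambda_1\le C/B_G$. This proves (d) and completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\subsection{Consequences for scaling}

The condition $B_G<\infty$ is easy to check. It holds whenever $\inf G>0$. If $G^2$ is comparable to $(1+|s|)^\gamma$, the expression in Eq.~(\ref{eq:B}) is comparable to $(1+|s|)^{-2(p-1)-\gamma}$. In that case
\begin{equation}
B_G<\infty\iff\gamma\ge-2(p-1)\;,
\end{equation}
which reads $\gamma\ge-6$ for a quartic potential. An isolated zero $G^2\sim|s-s_*|^{\gamma_0}$ is admissible precisely when $\gamma_0<1$.

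\begin{corollary}[Universality of $z$]
\label{cor:z}
Consider a family of systems that satisfy (\ref{eq:hyp}) with common $p$ and $K$, and fix $G$ with $B_G<\infty$. The quantities in Lemma~\ref{lem:spectral}, computed with multiplicative noise, additive noise or heat-bath updates, agree within a factor that is uniform over the family. In particular,
\begin{equation}
\ln\tau_G=\ln\tau_1+O(1)=\ln\tau_\hb+O(1)\;.
\end{equation}
\end{corollary}

This is immediate from Theorem~\ref{thm:main} and Lemma~\ref{lem:spectral}. One may define $z$ as the limit of $\ln\tau/\ln L$ at the critical point, or of $\ln\tau/\ln\xi$ as it is approached. One may also use an integrated autocorrelation time in place of $\tau$. With each definition the three dynamics have the same upper limit and the same lower limit. If $z$ exists for one of them, it exists for all and has the same value. Even logarithmic corrections to $\tau$ coincide.

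One can also read $z$ from the critical decay $\cC_{\phi_x}(t)\sim t^{-(d-2+\eta)/z}$ in infinite volume. Take a sequence of volumes along which $\cC_f(t)$ converges for both dynamics, and suppose that one of the limits is bounded above and below by multiples of $t^{-\vartheta}$ for $t\ge1$, with $0<\vartheta<1$. We claim that the other limit $\cC$ has the same property.

By Lemma~\ref{lem:spectral}(iii) and dominated convergence, $\hat\cC(\omega)$ is comparable to $\omega^{\vartheta-1}$ at small $\omega$. Since $\cC$ is nonnegative and nonincreasing,
\begin{equation}
(1-e^{-1})\,t\,\cC(t)\le\hat\cC(1/t)\;,\qquad
\hat\cC\big(1/(nt)\big)\le\int_0^t\cC(t')\,dt'+nt\,\cC(t)\;.
\end{equation}
The first inequality gives the upper bound on $\cC$. The second, with $n$ large and fixed, then gives the lower bound.

We next vary the prescription at fixed bare Hamiltonian.

\begin{corollary}[Independence of the prescription]
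\label{cor:alpha}
Consider the $\phi^4$ model (\ref{eq:phi4}) in any dimension, with $G^2=e^{g\phi^2}$ and any $\alpha\in[0,1]$. Its equilibrium state is exactly that of the additive model with the same $u$ and with
\begin{equation}
r'=r+2(1-\alpha)g\;.
\end{equation}
For $g\ge0$, its relaxation time is within a constant factor of that of the additive model at $r'$, uniformly in $L$ and for $r$ in bounded intervals. Thus the static exponents and $z$ are independent of both $g$ and $\alpha$. For $g<0$ there is no spectral gap.
\end{corollary}

\begin{proof}
By Eq.~(\ref{eq:W}), $U_x(s)=V_x(s)+(1-\alpha)gs^2$. For $g\ge0$ we have $B_G\le2$, and for $g<0$ we have $B_G=\infty$. Apply Corollary~\ref{cor:z} and Theorem~\ref{thm:main}(d).
\end{proof}

The function $e^{g\phi^2}=1+g\phi^2+\dots$ has the same leading coupling as the one retained in Ref.~\cite{SB}. For this family, the picture proposed there, in which $\alpha$ shifts the critical point without changing the exponents, holds exactly.

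Finally, results proved for one dynamics now transfer to the others. For the lattice $\phi^4$ model, Bauerschmidt and Dagallier~\cite[Section 3]{BD} showed that the additive dynamics has a log-Sobolev constant, and hence a gap, bounded below uniformly in the volume whenever the susceptibility is bounded. For $d\ge2$ and every temperature below the critical one, Gunaratnam, Panagiotis, Panis and Severo~\cite{GPPS} showed that the gap in a box of side $L$ with free boundary is at most $e^{-cL^{d-1}}$ for large $L$. Here $c>0$ depends on the temperature. Theorem~\ref{thm:main} gives the following.

\begin{corollary}[Dynamical phase transition]
\label{cor:transition}
Let $\mu$ be the lattice $\phi^4$ measure. Throughout the high-temperature phase, the heat-bath dynamics and every multiplicative dynamics with $B_G<\infty$ have a gap bounded below uniformly in the volume. Throughout the low-temperature phase, with free boundary and $d\ge2$, the gap is $O(e^{-cL^{d-1}})$ for every continuous $G$.
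\end{corollary}

The heat-bath statement is the one expected in Ref.~\cite{GPPS}.

\section{Summary and discussions}
\label{sec:discussion}

We have classified multiplicative Langevin dynamics of a scalar lattice field by their relaxation times. If $B_G<\infty$, the slow dynamics is equivalent to the additive one up to bounded factors. If $B_G=\infty$, the gap is destroyed by a single-site obstruction, namely a bottleneck or a slow return from large fields. This obstruction is present at every temperature and is unrelated to criticality. There is no intermediate case.

These results are compatible with a nonzero value of $g^*$ in a Wilsonian flow, since the coordinates of a fixed point depend on the scheme. They exclude any effect of the bare multiplicative couplings on $z$ at fixed equilibrium state. This holds for couplings of arbitrary strength, and in $d=2$, where power counting is inconclusive. Estimates for additive model A, such as the five-loop value $z=2.0235(8)$ in $d=3$~\cite{Adzhemyan}, are therefore also estimates for the multiplicative models of Corollary~\ref{cor:alpha}.

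The scope of the results is limited in four ways.
\begin{enumerate}
\item We compare exponents and do not prove their existence or compute them. The theorem concerns lattices, so it makes no statement about the continuation to noninteger $d$.
\item We obtain bounded ratios for the stationary process. Equality of dynamical scaling functions is not proved.
\item For $\alpha<1$ and general $G$, the comparison is with the additive model whose potential is $V+(1-\alpha)\ln G^2$. Whether that model has the exponents of the pure $\phi^4$ model is the usual universality question, with no multiplicative noise left in it. The answer can be negative, since the logarithm may change the order of the transition~\cite{SB}. No such question arises for $\alpha=1$ or in Corollary~\ref{cor:alpha}.
\item The Einstein relation is essential to the proof. The two-dimensional model of Ref.~\cite{SB2d}, whose drift lacks the factor $G^2$, is not covered.
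\end{enumerate}

\appendix

\section{Spectral consequences of the comparison}
\label{app:spectral}

We prove Lemma~\ref{lem:spectral}. Let $X=A/(1+A)$, so that $\kappa^{-1}X_b\le X_a\le\kappa X_b$. The min--max values of $X$ are $\lambda_k/(1+\lambda_k)$, which gives (i).

Inversion reverses the order of positive operators. Hence, for $\omega,t>0$,
\begin{equation}
(\omega+X_a)^{-1}\ge\frac1\kappa(\omega+X_b)^{-1}\;,\qquad
\frac{tX_a}{1+tX_a}\le\frac{\kappa tX_b}{1+\kappa tX_b}\le\kappa\,\frac{tX_b}{1+tX_b}\;,
\label{eq:monotone}
\end{equation}
and the same holds with $a$ and $b$ exchanged. For $f$ of mean zero,
\begin{equation}
M_f(t)=2\big(f,(1-e^{-tA})f\big)\;,\qquad
\cC_f(0)+\hat\cC_f(\omega)=\big(f,[1+(\omega+A)^{-1}]f\big)\;.
\end{equation}

Let $\lambda\ge0$ and $x=\lambda/(1+\lambda)$. For $t\ge1$,
\begin{equation}
\frac{tx}{1+tx}\le\frac{t\lambda}{1+t\lambda}\le1-e^{-t\lambda}\le\frac{3t\lambda}{1+2t\lambda}\le\frac{3tx}{1+tx}\;.
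\end{equation}
For $0<\omega\le1$,
\begin{equation}
\Big(1+\frac1{\omega+\lambda}\Big)(\omega+x)
=\frac{1+\omega+\lambda}{1+\lambda}\cdot\frac{\omega+\lambda+\omega\lambda}{\omega+\lambda}\in[1,4]\;.
\end{equation}
The spectral theorem and Eq.~(\ref{eq:monotone}) give (ii) and (iii). The case $\omega=0$ follows by monotone convergence.

\section{The conditioned system}
\label{app:tensor}

We prove Lemma~\ref{lem:tensor} by the contraction argument for spectral gaps under Dobrushin's condition~\cite{Wu}. Fix $Y$, and let $\nu$ be the conditional law of $\phi$ on $\prod_xI_{Y_x}$. Let $P_x$ be the conditional expectation in $\nu$ given $\phi_{\ne x}$. For a Lipschitz function $h$, let $L_y(h)$ be its Lipschitz constant in the variable $\phi_y$, and put $L(h)=\sum_yL_y(h)$.

In the density (\ref{eq:cond}), the derivative with respect to $b$ of the mean of a function $v$ is $\operatorname{Cov}(v,s)$. For independent copies $s$ and $s'$, Eq.~(\ref{eq:BL}) gives
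\begin{equation}
|\operatorname{Cov}(v,s)|=\tfrac12\big|\E\,(v(s)-v(s'))(s-s')\big|\le\operatorname{Lip}(v)\Var s\le\frac{\operatorname{Lip}(v)}{2K}\;.
\end{equation}
It follows that
\begin{equation}
L_x(P_xh)=0\;,\qquad L_y(P_xh)\le L_y(h)+\frac{|J_{xy}|}{2K}L_x(h)\quad(y\ne x)\;.
\end{equation}
Summing over $y$ gives $L(P_xh)\le L(h)-\frac12L_x(h)$. With $n=|\Lambda|$ and $P=n^{-1}\sum_xP_x$, we obtain
\begin{equation}
L(Ph)\le\Big(1-\frac1{2n}\Big)L(h)\;.
\end{equation}

Since $\nu$ has finite second moments, $\Var_\nu h\le C_\nu L(h)^2$ with a finite $C_\nu$. For Lipschitz $h$ of mean zero, the $L^2(\nu)$ norm of $P^kh$ is therefore $O((1-1/(2n))^k)$. The operator $P$ is self-adjoint and nonnegative, so the spectral measure of $h$ is supported in $[0,1-1/(2n)]$. By density, $P\le1-1/(2n)$ on all functions of mean zero. Thus
\begin{equation}
\tfrac12\Var_\nu f\le n\,(f,(1-P)f)_\nu=\sum_x\E_\nu\Var_\nu(f\,|\,\phi_{\ne x})\;.
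\end{equation}
Averaging over $Y$ gives Eq.~(\ref{eq:tensor}).

\section{The borderline diffusion function}
\label{app:weighted}

We prove Lemma~\ref{lem:weighted}. The method combines a Hardy inequality with Bochner's identity, in the spirit of the Helffer--Sj\"ostrand representation~\cite{HelfferSjostrand} and of weighted Brascamp--Lieb inequalities~\cite{ABJ}.

\emph{Step 1: a Hardy inequality uniform in the volume.} We claim that, for every site $x$ and every $v\in C_c^\infty$,
\begin{equation}
\E\left[\ell(\phi_x)^{-2}v^2\right]\le C\,\E\left[|\nabla v|^2+v^2\right]\;.
\label{eq:Hardy}
\end{equation}
Let $\theta_y$ be $C^1$ functions of $\phi_y$. Expanding $\sum_y\E(\partial_yv-\theta_yv)^2\ge0$ and integrating by parts gives
\begin{equation}
\E|\nabla v|^2\ge\E\left[\Omega\,v^2\right]\;,\qquad
\Omega=\sum_y\left(\theta_y\,\partial_yW-\theta_y'-\theta_y^2\right)\;.
\label{eq:Omega}
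\end{equation}

Let $|J|$ be the matrix with entries $|J_{yz}|$, and define the weights
\begin{equation}
w_y=\frac12\sum_{k\ge0}\frac{(|J|^k)_{yx}}{(2K)^k}\;.
\end{equation}
By Eq.~(\ref{eq:hyp}), they satisfy
\begin{equation}
w_x\ge\frac12\;,\qquad\sum_yw_y\le1\;,\qquad\sum_z|J_{yz}|w_z\le2Kw_y\;.
\label{eq:w}
\end{equation}
Put $\psi(s)=s|s|^{p-2}$ and $a=1/(K(p-1))$, and choose $\theta_y=\frac a2w_y\psi(\phi_y)$.

Integrating the lower bound on $U_y''$ gives
\begin{equation}
\psi(s)U_y'(s)\ge a|s|^{2p-2}-K|s|^p-K|s|^{p-1}\;.
\end{equation}
For the interaction, $|s|^{p-1}|t|\le|s|^p+|t|^p$ and Eq.~(\ref{eq:w}) give
\begin{equation}
\sum_{y,z}w_y|J_{yz}|\,|\phi_y|^{p-1}|\phi_z|\le3K\sum_yw_y|\phi_y|^p\;.
\end{equation}
Using also $w_y^2\le w_y$, we find
\begin{equation}
\Omega\ge\frac a2\sum_yw_y\left[\frac a2|\phi_y|^{2p-2}-4K|\phi_y|^p-K|\phi_y|^{p-1}-(p-1)|\phi_y|^{p-2}\right]\;.
\end{equation}
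Since $2p-2>p$, the bracket is at least $c\,\ell(\phi_y)^{-2}-C$. The first two properties in Eq.~(\ref{eq:w}) give $\Omega\ge c\,\ell(\phi_x)^{-2}-C$. Inserting this in Eq.~(\ref{eq:Omega}) proves Eq.~(\ref{eq:Hardy}).

\emph{Step 2: Bochner's identity.} For $h\in C_c^\infty$, the operator $A_1=-\Delta+\nabla W\cdot\nabla$ satisfies~\cite{BGL}
\begin{equation}
\|A_1h\|^2=\sum_x\E|\nabla\partial_xh|^2+\E\left[\nabla h\cdot(\operatorname{Hess}W)\nabla h\right]\;.
\end{equation}
By Eq.~(\ref{eq:hyp}), $\operatorname{Hess}W\ge-2K$. Applying Eq.~(\ref{eq:Hardy}) to $v=\partial_xh$ and summing over $x$, we get
\begin{equation}
\sum_x\E\left[\ell(\phi_x)^{-2}(\partial_xh)^2\right]\le C\left[\|A_1h\|^2+(h,A_1h)\right]\;.
\label{eq:Bochner}
\end{equation}

\emph{Step 3: duality.} Let $f\in\cB$ with $\cE_\ell(f)<\infty$. Integration by parts, the Cauchy--Schwarz inequality and Eq.~(\ref{eq:Bochner}) give
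\begin{equation}
(f,A_1h)^2=\big(\E[\nabla f\cdot\nabla h]\big)^2\le C\,\cE_\ell(f)\left[\|A_1h\|^2+(h,A_1h)\right]\;.
\end{equation}
For smooth $W$, the operator $A_1$ is essentially self-adjoint on $C_c^\infty(\R^\Lambda)$~\cite[Section 3.2]{BGL}. The inequality between the two outer expressions therefore extends to every $h$ in the domain of $A_1$.

Take $h=(1+A_1)^{-1}f$. Then $(f,A_1h)$ and $\|A_1h\|^2+(h,A_1h)$ are both equal to $Q_1(f)$. Hence $Q_1(f)\le C\cE_\ell(f)$, and Eq.~(\ref{eq:reduction}) gives $Q_1\le CQ_\ell$.

\end{document}
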